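\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\mt}{\varnothing}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Rf}{\operatorname{Ref}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Lat}{\operatorname{Lat}}
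\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}

\begin{document}

\title[Commuting row isometries]{Non-reflexive algebras generated by commuting row isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every commuting family of isometries is reflexive, and so is every
row isometry. We show that the common generalization of these two
theorems is false. For all $2\leq m,n\leq\infty$ we construct
commuting row isometries of lengths $m$ and $n$ whose weakly closed
algebra is not reflexive, and indeed is not $r$-reflexive for any
$r$. Both row isometries are shifts, and all the generators permute
one orthonormal basis up to sign. For the same pair, the weak$*$
closed algebra is strictly smaller than the weakly closed one. We
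also prove that the left and right creation operators on Fock space
together generate an algebra which is reflexive but not
hyper-reflexive.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In \cite{Ded}, Deddens proved that every isometry on Hilbert space
is reflexive. His theorem has been carried to several variables in
two directions. Bercovici \cite{Ber1} showed that an arbitrary
commuting family of isometries generates a reflexive algebra. For
row isometries, that is, tuples of isometries with pairwise
orthogonal ranges, the work of Arias and Popescu \cite{AP}, Davidson
and Pitts \cite{DP1} and Davidson, Katsoulis and Pitts \cite{DKP}
led to the theorem of Kennedy \cite{Ken1} that every free semigroup
algebra is reflexive. These algebras are even hyper-reflexive
\cite{FK}, and reflexivity persists for the partial isometries
associated with a directed graph \cite{DDL}.

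The two directions meet in the class of commuting row isometries.
Pairs of this kind are the dilations in Solel's form of Ando's
theorem \cite{Sol}, and they are the row isometric representations
of the rank 2 graph $\bbF_m^+\times\bbF_n^+$ \cite{DPY}. Kribs and
Power \cite{KP} proved that the left regular representation
generates a hyper-reflexive algebra, and Fuller and Yang \cite{FY}
developed a structure theory for weakly closed algebras of rank 2
graphs. As far as we know, it has remained undecided whether
commuting row isometries are always reflexive. In this paper we
show that they are not, as soon as two of the rows have length at
least two.

Notation and two elementary lemmas are collected in \S 2. In \S 3
we construct pairs of commuting shifts on which certain polynomials
act, up to a small error, as prescribed matrices between two finite
dimensional subspaces. In \S 4 we link infinitely many of these
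pairs and obtain the main result, Theorem~\ref{main}: there is an
atomic pair of commuting shifts whose algebra is not $r$-reflexive
for any $r$, and whose weak$*$ and weak operator closures differ.

The final section treats the most familiar pair of commuting row
isometries which does not doubly commute, the left and right
creation operators on Fock space. We prove that their algebra is
reflexive but not hyper-reflexive. Thus the distance formula of
\cite{FK} fails in rank two even when reflexivity holds.

\section{Preliminaries}\label{S:prelim}

Throughout, $2\leq m,n\leq\infty$. A {\it row isometry} of length
$m$ is a tuple $S=(S_i)_{i=1}^m$ of operators with
$S_i^*S_j=\delta_{ij}I$. Let $\bbF_m^+$ be the set of words in the
letters $1,\dots,m$, including the empty word $\mt$. For
$u=i_1\cdots i_k$ put $|u|=k$, $\tilde u=i_k\cdots i_1$ and
$S_u=S_{i_1}\cdots S_{i_k}$. On the Fock space $\ell^2(\bbF_m^+)$,
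with basis $\{\xi_w\}$, the creation operators are
\[
L_i\xi_w=\xi_{iw}\qand R_i\xi_w=\xi_{wi}.
\]
By the Wold decomposition \cite{Pop}, a row isometry is the direct
sum of a multiple of $L$ and a row isometry of {\it Cuntz type},
meaning that $\sum S_iS_i^*=I$. It is a {\it shift} when the second
summand is absent.

Row isometries $S$ and $T$ of lengths $m$ and $n$ {\it commute} if
$S_iT_j=T_jS_i$ for all $i,j$. They {\it doubly commute} if also
$S_i^*T_j=T_jS_i^*$. The pair is {\it atomic} if there is an
orthonormal basis such that each generator sends basis vectors to
unimodular multiples of basis vectors. A {\it polynomial} is a
finite formal sum $p=\sum\hat p(z)z$ over
$z\in\bbF_m^+\times\bbF_n^+$, and we write
\[
p(S,T)=\sum_{(u,v)}\hat p(u,v)S_uT_v \qand
\|p\|_2=\Big(\sum_z|\hat p(z)|^2\Big)^{1/2}.
\]

Let $\A$ be a unital algebra of operators on $\H$, with weak
operator topology ($\wot$) closure $\W$. For $r\geq1$, let
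$\Rf_r\A$ consist of the operators $X$ with the following property:
given $\xi_1,\dots,\xi_r\in\H$ and $\epsilon>0$, there is $A\in\A$
with $\|(X-A)\xi_i\|<\epsilon$ for all $i$. Then
\[
\Alg\Lat\A=\Rf_1\A\supseteq\Rf_2\A\supseteq\cdots
\qand \bigcap_r\Rf_r\A=\W .
\]
The algebra $\W$ is {\it $r$-reflexive} if $\Rf_r\A=\W$, and {\it
reflexive} if this holds for $r=1$. Note that a functional
$\sum_{i=1}^r\langle\,\cdot\,x_i,y_i\rangle$ which vanishes on $\A$
also vanishes on $\Rf_r\A$. Following Arveson \cite{Arv}, $\W$ is
{\it hyper-reflexive} if there is a constant $K$ such that
\[
\dist(X,\W)\leq K\sup_{P\in\Lat\W}\|P^\perp XP\| \qfor X\in B(\H).
\]

We shall spell our polynomials with the {\it code words}
\[
1(12)^k2\qquad(k\geq1),
\]
which belong to both $\bbF_m^+$ and $\bbF_n^+$.

\begin{lem}\label{code}
If two occurrences of code words in a word have a position in
common, then they coincide. In particular, let
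$\alpha=\gamma_1\cdots\gamma_k$ be a product of code words and let
$x$ be any word. Then every occurrence of a code word in $\alpha x$
which starts inside $\alpha$ is one of the displayed factors
$\gamma_i$.
\end{lem}

\Prf In a code word, $11$ appears only at the beginning and $22$
only at the end. Suppose that the second occurrence starts inside
the first. It does not start at the last letter of the first, which
is $2$. So its initial $11$ lies in the first occurrence, and the
two start at the same place. Both then end with the first $22$
which follows. \bx

Thus no code word is a prefix of another, and the isometries $S_c$,
for distinct code words $c$, have pairwise orthogonal ranges. All
of our norm estimates come from the next lemma. The splitting in
its proof is of the kind used for free sets in group algebras
\cite{Lei}.

\begin{lem}\label{split}
Let $(V_a)$ be a finite list of isometries on $\H$, and let $Q$ and
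the $E_a$ be pairwise orthogonal projections, possibly zero.
Suppose that
\[
V_b^*V_a(I-Q-E_a)=0\qfor a<b .
\]
Then $\|\sum_a\mu_aV_a(I-Q)\|\leq2(\sum_a|\mu_a|^2)^{1/2}$ for all
scalars $\mu_a$.
\end{lem}

\Prf Put $F_a=I-Q-E_a$. The contractions $V_aF_a$ have pairwise
orthogonal ranges, so $\|\sum\mu_aV_aF_a\|\leq\|\mu\|_2$. On the
other hand,
\[
\Big\|\sum\mu_aV_aE_a\xi\Big\|\leq\sum|\mu_a|\,\|E_a\xi\|
\leq\|\mu\|_2\|\xi\| \qfor \xi\in\H .
\]
Add the two estimates. \bx

\section{Staircase Representations}\label{S:stair}

Davidson, Power and Yang \cite{DPY} showed that a row isometric
representation of a rank 2 graph need not be contractive with
respect to the norm of the left regular representation. In this
section we produce representations in which the excess is
arbitrarily large and, for the polynomials of interest, is carried
by a finite matrix of our choosing.

Given a sequence $\bc=(c_1,c_2,\dots)$ of distinct code words,
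write $c(k,k']=c_{k+1}\cdots c_{k'}$ for $0\leq k\leq k'$.

\begin{defn}
A {\it staircase} over $\bc$ is a set $Z=\{z_0,\dots,z_N\}$ in
$\bbF_m^+\times\bbF_n^+$, with $N\geq1$, of the form
\[
z_a=\big(c(0,k_a],\,c(0,l_a]\big),\qquad
k_0<\dots<k_N,\quad l_0>\dots>l_N .
\]
Let $Z'$ be a staircase over $\bc'$ with first indices
$k_0'<\dots<k_M'$. We call $Z'$ {\it foreign to} $Z$ if either
$\bc'$ and $\bc$ have no term in common, or $\bc'=\bc$ and the
interval $[k_0',k_M']$ contains none of $k_0,\dots,k_N$.
\end{defn}

For any commuting pair $(S,T)$, the isometries $V_a=z_a(S,T)$ along
a staircase satisfy
\begin{equation}\label{corner}
V_b^*V_a=S_\alpha^*T_\beta\qfor a<b,
\end{equation}
where $\alpha=c(k_a,k_b]$ and $\beta=c(l_b,l_a]$. Indeed,
$V_a=VT_\beta$ and $V_b=VS_\alpha$ for the isometry
$V=S_{c(0,k_a]}T_{c(0,l_b]}$.

\begin{thm}\label{block}
Let $Z$ be a staircase and let $C_z$, $z\in Z$, be unitary $d\times
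d$ matrices. There are commuting shifts $S$ and $T$, of lengths $m$
and $n$, on a separable space $\H$, and isometries
$J,\Gamma:\bbC^d\to\H$, with the following properties. Put
$\sigma(p)=\sum_{z\in Z}\hat p(z)C_z$.
\begin{itemize}
\item[(i)] $\Gamma^*p(S,T)J=\sigma(p)$ for every polynomial $p$.
\item[(ii)] If $p$ is supported on $Z$, then
$\|p(S,T)-\Gamma\sigma(p)J^*\|\leq2\|p\|_2$.
\item[(iii)] If $p$ is supported on a staircase foreign to $Z$,
then $\|p(S,T)\|\leq2\|p\|_2$.
\end{itemize}
If the $C_z$ are signed permutation matrices, then the pair is
atomic.
\end{thm}

\Prf Write $C_a=C_{z_a}$, and for $1\leq i\leq N$ set
\[
\alpha_i=c(k_{i-1},k_i],\qquad \beta_i=c(l_i,l_{i-1}],\qquad
U_i=C_{i-1}^*C_i .
\]
For $x=i_1\cdots i_k\in\bbF_N^+$ let
$\alpha_x=\alpha_{i_1}\cdots\alpha_{i_k}$, and define $\beta_x$ and
$U_x$ in the same way. Let $\Omega_1\subseteq\bbF_m^+$ be the set
of words which do not end with any $\alpha_i$, and let
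$\Omega_2\subseteq\bbF_n^+$ be the set of words which do not end
with any $\beta_i$. By Lemma~\ref{code}, no $\alpha_i$ is a suffix
of another. So every word in $\bbF_m^+$ factors uniquely as
$s\alpha_x$ with $s\in\Omega_1$ and $x\in\bbF_N^+$. Likewise, every
word in $\bbF_n^+$ factors uniquely as $t\beta_y$ with
$t\in\Omega_2$ and $y\in\bbF_N^+$.

Let $\H=\ell^2(\Omega_1\times\Omega_2\times\bbF_N^+)\otimes\bbC^d$,
and denote the basis vectors of the first factor by $[s,t,w]$.
Define
\begin{align*}
S_u\big([s,t,w]\otimes\eta\big)&=[s',t,xw]\otimes U_x\eta,
&&\text{where } us=s'\alpha_x,\ s'\in\Omega_1,\\
T_v\big([s,t,w]\otimes\eta\big)&=[s,t',w\tilde y]\otimes\eta,
&&\text{where } vt=t'\beta_y,\ t'\in\Omega_2 .
\end{align*}
It is clear from these formulas that $S_u$ and $T_v$ commute, and
that they act atomically when the $U_i$ are signed permutations.
The unitary
\[
[s,t,w]\otimes U_w\eta\longmapsto
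\xi_{s\alpha_w}\otimes\xi_t\otimes\eta
\]
onto $\ell^2(\bbF_m^+)\otimes\ell^2(\Omega_2)\otimes\bbC^d$ carries
$S_u$ to $L_u\otimes I\otimes I$. The unitary
\[
[s,t,w]\otimes\eta\longmapsto
\xi_{t\beta_{\tilde w}}\otimes\xi_s\otimes\eta
\]
carries $T_v$ to $L_v\otimes I\otimes I$. These are the Wold
decompositions of $S$ and $T$, and both are shifts. The first
unitary also shows that the range of $S_\alpha$ is spanned by those
subspaces $[s,t,w]\otimes\bbC^d$ for which $\alpha$ is a prefix of
$s\alpha_w$.

By Lemma~\ref{code}, the words $s_0=c(0,k_0]$ and $t_0=c(0,l_N]$
lie in $\Omega_1$ and $\Omega_2$ respectively. Put
\[
J\eta=[\mt,\mt,\mt]\otimes\eta\qand
\Gamma\eta=[s_0,t_0,12\cdots N]\otimes C_0^*\eta .
\]
If $u=s\alpha_x$ and $v=t\beta_y$, then $S_uT_vJ\eta=[s,t,x\tilde
y]\otimes U_x\eta$. This is orthogonal to the range of $\Gamma$
unless, for some $0\leq a\leq N$,
\[
u=s_0\alpha_1\cdots\alpha_a\qand v=t_0\beta_N\cdots\beta_{a+1};
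\]
that is, unless $(u,v)=z_a$. Since $U_1\cdots U_a=C_0^*C_a$, we have
\begin{equation}\label{hit}
z_a(S,T)J=\Gamma C_a .
\end{equation}
This proves (i).

The estimates depend on the following observation. Let $\alpha$ be
a product of code words which is not a prefix of $s\alpha_w$, and
suppose that $S_\alpha^*T_\beta([s,t,w]\otimes\eta)\neq0$. Write
$\beta t=t'\beta_y$ with $t'\in\Omega_2$. Then $\alpha$ is a prefix
of $s\alpha_w\alpha_{\tilde y}$. Hence $s\alpha_w$ is a proper
prefix of $\alpha$, and $y\neq\mt$. If $i$ is the last letter of
$y$, then $\alpha_{\tilde y}$ begins with $c_{k_{i-1}+1}$, and
Lemma~\ref{code} gives:
\begin{itemize}
\item[$(*)$] $c_{k_{i-1}+1}$ is one of the code factors of
$\alpha$, and $s\alpha_w$ is the part of $\alpha$ which precedes
it.
\end{itemize}

To prove (iii), let $Z'$ be a staircase over $\bc'$ which is
foreign to $Z$. Let $E_a$ be the range projection of $S_c$ for
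$c=c'_{k_a'+1}$. These projections are pairwise orthogonal. Fix
$a<b$, and let $\alpha=c'(k_a',k_b']$ and $\beta$ be the words in
(\ref{corner}) for $Z'$. If $[s,t,w]\otimes\bbC^d$ is orthogonal to
the range of $E_a$, then $\alpha$ is not a prefix of $s\alpha_w$.
If $S_\alpha^*T_\beta$ did not vanish on this subspace, then $(*)$
would give $\bc'=\bc$ and $k_a'\leq k_{i-1}<k_b'$ for some $i$,
which is excluded. Therefore $V_b^*V_a(I-E_a)=0$, and
Lemma~\ref{split} applies with $Q=0$.

For (ii), define the $E_a$ in the same way from $Z$, and let
$Q=JJ^*$, which is orthogonal to every $E_a$. For $a<b$ the words
in (\ref{corner}) are now
\[
\alpha=\alpha_{a+1}\cdots\alpha_b\qand
\beta=\beta_b\cdots\beta_{a+1}.
\]
Suppose that $[s,t,w]\otimes\bbC^d$ is orthogonal to the range of
$E_a$ and is not annihilated by $S_\alpha^*T_\beta$. By $(*)$, we
have $a<i\leq b$ and $s\alpha_w=c(k_a,k_{i-1}]$. The word $\beta t$
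ends with $\beta_i$, while $t$ does not, so this last occurrence of
$\beta_i$ starts inside $\beta$. The code factors of $\beta$ are
distinct, so Lemma~\ref{code} identifies this occurrence with the
displayed factor $\beta_i$ of $\beta$. Since it ends the word
$\beta t$, we conclude that $t=\mt$ and $i=a+1$. But then
$s\alpha_w=\mt$, and so $[s,t,w]=[\mt,\mt,\mt]$.

We have shown that $V_b^*V_a(I-Q-E_a)=0$. Lemma~\ref{split} gives
$\|p(S,T)(I-Q)\|\leq2\|p\|_2$, and $p(S,T)Q=\Gamma\sigma(p)J^*$ by
(\ref{hit}). \bx

The left regular representation is doubly commuting. So is every
commuting pair in which $S$ is of Cuntz type, because then
$S_i^*T_j=\sum_kS_i^*T_jS_kS_k^*=T_jS_i^*$. No inequality of Ando
type can be based on such pairs, even with a constant.

\begin{cor}\label{ando}
For every $K>0$ there are a polynomial $p$ and commuting shifts
$S,T$ such that $\|p(S,T)\|>K\|p(S',T')\|$ for every doubly
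commuting pair of row isometries $S',T'$.
\end{cor}

\Prf Let $p$ be the sum of the elements of a staircase $Z$, and
apply Theorem~\ref{block} with $d=1$ and $C_z=1$. Then
$\|p(S,T)\|\geq|Z|$. For a doubly commuting pair, the operator in
(\ref{corner}) equals $T'_\beta S_\alpha'^*$, which vanishes on the
orthogonal complement of the range of $S'_{c_{k_a+1}}$. Hence
$\|p(S',T')\|\leq2|Z|^{1/2}$ by Lemma~\ref{split}. \bx

\section{The Failure Of Reflexivity}\label{S:main}

For one row isometry, the weak$*$ closed and $\wot$-closed algebras
coincide and are reflexive \cite{DLP,Ken1,Ken2}. For an arbitrary
single operator both statements can fail, as Wogen showed
\cite{Wog}. We now prove that they fail for two commuting shifts.
The idea of making one linear relation telescope along an infinite
chain of blocks is taken from the constructions of Larson and Wogen
\cite{LW} and Azoff and Shehada \cite{AS}; see also \cite{KLP}.
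Theorem~\ref{block} allows us to build such a chain out of
isometries.

For $d\geq3$, let $\G_d$ be the set of signed permutation matrices
of size $d$ with trace $d-2$. Let $\mathbb{E}$ denote the average
over $C\in\G_d$.

\begin{lem}\label{matrices}
We have $\mathbb{E}\,C=(1-2/d)I$. Moreover, there is a constant
$K_d$ such that, for every proper subspace $\E$ of $\bbC^d$, some
function $h:\G_d\to\bbC$ satisfies
\[
|h|\leq K_d,\qquad \mathbb{E}\,h(C)=0,\qquad
\big(\mathbb{E}\,h(C)C\big)\eta=\eta\qfor\eta\in\E .
\]
\end{lem}

\Prf The average $\mathbb{E}\,C$ commutes with every signed
permutation matrix, so it is a scalar, and its trace is $d-2$. Let
$e_{ij}$ be the matrix units, and let $P_{ij}$ be the matrix of a
transposition. The set $\G_d$ contains $I-2e_{ii}$, $P_{ij}$ and
$P_{ij}-2e_{ij}$. So the differences of its elements span the
matrices of trace zero. Thus $h\mapsto\mathbb{E}\,h(C)C$ maps the
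functions of mean zero onto these matrices. Fix a linear right
inverse, and apply it to $I-d\,ee^*$, where $e$ is a unit vector
orthogonal to $\E$. \bx

\begin{thm}\label{main}
Let $2\leq m,n\leq\infty$. There is an atomic pair of commuting
shifts $S$ and $T$, of lengths $m$ and $n$, on a separable Hilbert
space, such that the algebra $\A$ of polynomials in $S$ and $T$ and
its $\wot$-closure $\W$ have the following properties.
\begin{itemize}
\item[(i)] $\Rf_{d-1}\A\neq\Rf_d\A$ for every $d\geq3$. In
particular, $\W$ is not reflexive, and it is not $r$-reflexive for
any $r$.
\item[(ii)] The weak$*$ closure of $\A$ is properly contained in
$\W$.
\end{itemize}
\end{thm}

\Prf The pair will be the direct sum of countably many chains of
blocks. There is one chain for each $d\geq3$, and one more for
(ii). We begin with the construction of a single chain.

A chain is determined by a sequence $\bc$ of distinct code words
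and a sequence of dimensions $(d_k)_{k\geq0}$. We take either
$d_k=d$ for all $k$, or $d_k=3+\lfloor\sqrt k\rfloor$. Put
$\rho_k=1-2/d_k$, and define
\[
\lambda_0=-1,\qquad\lambda_1=1,\qquad
\lambda_{k+1}=-\rho_k\lambda_k\qfor k\geq1 .
\]
In both cases $0<|\lambda_{k+1}|\leq\exp(-2k/d_k)$, and so
$\sum|\lambda_k|<\infty$. For $j\geq1$ choose a multiple $N_j$ of
$|\G_{d_{j-1}}|$ so large that
\begin{equation}\label{sizes}
\frac{1+K_{d_{j-1}}}{|\lambda_j|\sqrt{N_j}}\leq2^{-j}.
\end{equation}

Divide the positive integers into consecutive intervals in two
ways, in the orders
\[
I_2,\,I_1,\,I_4,\,I_3,\,I_6,\,I_5,\dots\qand
I_1',\,I_3',\,I_2',\,I_5',\,I_4',\dots,
\]
where $|I_j|=|I_j'|=N_j$. Let $A_j$ be the staircase over $\bc$
whose first indices run upwards through $I_j$ and whose second
indices run downwards through $I_j'$. For odd $j$, the interval
$I_{j+1}$ precedes $I_j$ and $I_j'$ precedes $I_{j+1}'$. For even
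$j$ both orders are reversed. Consequently the sets
\[
Z_0=A_1\qand Z_k=A_k\cup A_{k+1}\quad(k\geq1)
\]
are staircases. The $A_j$ are pairwise disjoint, and $A_j$ is
foreign to $Z_k$ unless $j\in\{k,k+1\}$.

Attach $d_k\times d_k$ matrices $C_z^{(k)}$ to $Z_k$ as follows.
For $k=0$ they all equal $I$. For $k\geq1$, they equal $I$ on
$A_k$, and on $A_{k+1}$ they take each value in $\G_{d_k}$ equally
often. The $k$-th {\it block} of the chain is the pair which
Theorem~\ref{block} produces from these data. Denote the associated
maps by $J_k$, $\Gamma_k$ and $\sigma_k$.

Now choose sequences $\bc$ for the various chains, no two of which
have a common term. Let $(S,T)$, acting on $\H$, be the direct sum
of all the blocks of all the chains. This is an atomic pair of
commuting shifts. For the rest of the proof we fix one chain, and
regard its $J_k$ and $\Gamma_k$ as maps into $\H$.

Consider a formal series $g=\sum_{j\geq1}g_j$, where $g_j$ is a
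polynomial supported on $A_j$ and
\[
\nu(g)=\sum_j\|g_j\|_2<\infty .
\]
Define $\sigma_k(g)=\sum_{z\in Z_k}\hat g(z)C_z^{(k)}$ as for
polynomials. By Theorem~\ref{block}(iii), the series $\sum
g_j(S,T)$ converges in norm on each block. On a block of another
chain its sum has norm at most $2\nu(g)$. On the $k$-th block of
our chain, parts (ii) and (iii) of that theorem show that its sum
is within $2\nu(g)$ of $\Gamma_k\sigma_k(g)J_k^*$. So if only
finitely many $\sigma_k(g)$ are non-zero, these sums define a
bounded block diagonal operator $g(S,T)$ on $\H$, and
\begin{equation}\label{approx}
\Big\|g(S,T)-\sum_k\Gamma_k\sigma_k(g)J_k^*\Big\|\leq2\nu(g).
\end{equation}
By Theorem~\ref{block}(i), we also have
$\Gamma_k^*g(S,T)J_k=\sigma_k(g)$.

We apply this to the series
\[
f=\sum_{j\geq1}f_j,\qquad
f_j=\frac1{\lambda_jN_j}\sum_{z\in A_j}z .
\]
By (\ref{sizes}), $\|f_j\|_2\leq2^{-j}$. Further, $\sigma_0(f)=I$,
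and Lemma~\ref{matrices} gives
\[
\sigma_k(f)=\Big(\frac1{\lambda_k}+
\frac{\rho_k}{\lambda_{k+1}}\Big)I=0\qfor k\geq1 .
\]
Thus $X=f(S,T)$ is a bounded operator.

We first separate $X$ from $\A$. The functional
\[
\varphi(Y)=\sum_{k\geq0}\frac{\lambda_k}{d_k}
\Tr\big(\Gamma_k^*YJ_k\big)
\]
is weak$*$ continuous on $B(\H)$, since $\sum|\lambda_k|<\infty$.
We evaluate it at a monomial $z(S,T)$ by means of
Theorem~\ref{block}(i). The value is $0$ if $z$ lies in no $A_j$.
It is $\lambda_0+\lambda_1=0$ if $z\in A_1$, and it is
$\rho_{j-1}\lambda_{j-1}+\lambda_j=0$ if $z\in A_j$ with $j\geq2$.
Hence $\varphi$ annihilates $\A$, whereas
$\varphi(X)=\lambda_0=-1$. Therefore $X$ is not in the weak$*$
closure of $\A$.

When $d_k=d$ for all $k$ we can say more. Let $e_1,\dots,e_d$ be
the standard basis of $\bbC^d$, and put
\[
x_i=\sum_k|\lambda_k|^{1/2}J_ke_i\qand
y_i=\sum_k\lambda_k|\lambda_k|^{-1/2}\,\Gamma_ke_i .
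\]
For a block diagonal operator $Y$ we have $\sum_{i=1}^d\langle
Yx_i,y_i\rangle=d\,\varphi(Y)$. Since $X$ and the elements of $\A$
are block diagonal, it follows that $X\notin\Rf_d\A$.

Next we approximate $X$. Let $\xi_1,\dots,\xi_r\in\H$, and let
$k\geq1$ be any index with $d_k>r$. The vectors $J_k^*\xi_i$ span a
proper subspace $\E$ of $\bbC^{d_k}$. With $h$ as in
Lemma~\ref{matrices}, define the polynomials
\[
q=\frac{\rho_k}{\lambda_{k+1}N_{k+1}}
\sum_{z\in A_{k+1}}h\big(C_z^{(k)}\big)\,z
\qand p=f_1+\dots+f_k+q .
\]
The coefficients of $q$ have sum zero, and $\|q\|_2\leq2^{-k-1}$ by
(\ref{sizes}). So the series
\[
g=f-p=-q+\sum_{j>k}f_j
\]
satisfies $\nu(g)\leq2^{1-k}$. For $l<k$ we have $\sigma_l(g)=0$,
because $g$ vanishes on $Z_l$. For $l>k$ we have
$\sigma_l(g)=\sigma_l(f)-\sigma_l(q)=0$; when $l=k+1$ this uses the
fact that $C_z^{(k+1)}=I$ on $A_{k+1}$. Finally,
\[
\sigma_k(g)=\frac{\rho_k}{\lambda_{k+1}}
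\big(I-\mathbb{E}\,h(C)C\big),
\]
and this matrix annihilates $\E$. Therefore (\ref{approx}) yields
\[
\big\|\big(X-p(S,T)\big)\xi_i\big\|\leq2^{2-k}\|\xi_i\|
\qfor 1\leq i\leq r .
\]
We conclude that $X\in\Rf_r\A$ whenever $d_k>r$ for infinitely many
$k$.

For the chain with constant dimension $d$, this shows that $X$
belongs to $\Rf_{d-1}\A$ but not to $\Rf_d\A$, which proves (i).
For the chain with $d_k\to\infty$, it shows that $X$ belongs to
every $\Rf_r\A$, and hence to $\W$. As $X$ is not in the weak$*$
closure of $\A$, we obtain (ii). \bx

Further rows, of any lengths, may be added.

\begin{cor}\label{rows}
Let $1\leq n_1,\dots,n_k\leq\infty$, and suppose that at least two
of the $n_i$ exceed $1$. Then there are pairwise commuting row
isometries of lengths $n_1,\dots,n_k$ whose $\wot$-closed algebra
is not $r$-reflexive for any $r$.
\end{cor}

\Prf Assume that $n_1,n_2\geq2$, and take $S$, $T$ and $\W$ from
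Theorem~\ref{main}. For $i\geq3$, let $\K_i$ have an orthonormal
basis indexed by the infinite words in $n_i$ letters which are
eventually equal to $1$. Prefixing letters defines a row isometry
of length $n_i$ on $\K_i$. The powers of its first generator
converge $\wot$ to the projection onto the basis vector
$\omega_i$ indexed by $111\cdots$.

Let all the rows act on their own factors of
$\H\otimes\K_3\otimes\dots\otimes\K_k$, and let $\widetilde\W$ be
the $\wot$-closed algebra they generate. Put
$\omega=\omega_3\otimes\dots\otimes\omega_k$. Then $\widetilde\W$
contains $\W\otimes\omega\omega^*$, and its compression to
$\H\otimes\omega$ is $\W$. So if $X\in\Rf_r\W\setminus\W$, then
$X\otimes\omega\omega^*$ belongs to
$\Rf_r\widetilde\W\setminus\widetilde\W$. \bx

\begin{rem}
The operators $X$ in the proof of Theorem~\ref{main} also lie in
the double commutant $\W''$. Indeed, on any two blocks $X$ is the
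norm limit of one sequence of polynomials, so it commutes with
every block entry of an operator in $\W'$. Thus $\W$ is smaller
even than $\W''\cap\Alg\Lat\W$.
\end{rem}

\begin{rem}
The theorems of Bercovici and Kennedy give reflexivity when all the
$n_i$ equal $1$, and when $k=1$. Together with
Corollary~\ref{rows}, they decide every finite list of lengths
except those of the form $(n,1,\dots,1)$ with $n\geq2$ and
$k\geq2$. We do not settle that case. Nor do we settle the question
for pairs of Cuntz type. The proof of Corollary~\ref{ando}, applied
to the staircases $A_j$, shows that our pair is not similar to the
restriction of any doubly commuting pair to an invariant subspace.
\end{rem}

\section{An Application To Left And Right Creation Operators}\label{S:LR}

Let $2\leq n<\infty$, and let $\fB_n$ be the unital $\wot$-closed
algebra on $\ell^2(\bbF_n^+)$ generated by the commuting shifts $L$
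and $R$. It is the $\wot$-closed span of the isometries
\[
M_{u,v}\xi_w=\xi_{uwv}\qquad(u,v\in\bbF_n^+).
\]
Davidson and Pitts \cite{DP2} showed that its invariant subspaces
correspond to the $\wot$-closed two-sided ideals of the algebra
generated by $L$. The algebras generated by $L$ and by $R$ are each
hyper-reflexive with constant at most $3$ \cite{Ber2}, and so is
their tensor product \cite{Ber2,KP}. We shall see that $\fB_n$
keeps only the weaker property.

\begin{thm}\label{LRrefl}
The algebra $\fB_n$ is reflexive.
\end{thm}

\Prf Let $X\in\Alg\Lat\fB_n$. The gauge unitaries $\xi_w\mapsto
e^{i|w|\theta}\xi_w$ normalize $\fB_n$. So the homogeneous
components of $X$ belong to $\Alg\Lat\fB_n$, and their Ces\`aro
means converge strongly to $X$. We may therefore assume that $X$ is
homogeneous, say of degree $k$. For each word $t$, the vector
$X\xi_t$ lies in the closed span of the $\xi_{utv}$. Hence $X=0$ if
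$k<0$. If $k\geq0$, there is an operator $A_t$ in the finite
dimensional space
\[
\M=\spn\{M_{u,v}:|u|+|v|=k\}
\]
with $X\xi_t=A_t\xi_t$. We claim that, given words $s_1,\dots,s_q$,
one element of $\M$ agrees with $X$ on all the $\xi_{s_i}$.

Put $D=k+\max|s_i|$, and choose distinct primes
$\ell_1,\dots,\ell_q$. Let $F_i$ be the free algebra in
$x_1,\dots,x_n$ over the field with $\ell_i$ elements, modulo the
monomials of degree greater than $D$. The assignment $j\mapsto
1+x_j$ defines a homomorphism $\theta_i$ of $\bbF_n^+$ onto a
finite $\ell_i$-group $G_i$ of units of $F_i$. It is injective on
the words $w$ of length at most $D$, since the term of highest
degree in $\theta_i(w)$ is $x_w$. The image of
$(\theta_1,\dots,\theta_q)$ is a subgroup of $G_1\times\dots\times
G_q$ whose order is divisible by each of the coprime numbers
$|G_i|$, so it is the whole product. Choose a word $t$ with
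$\theta_i(t)=\theta_i(s_i)$ for every $i$.

Fix $0<\epsilon<n^{-1/2}$. The formula
$\Theta_i\xi_w=\epsilon^{|w|}\theta_i(w)$ defines a bounded map of
$\ell^2(\bbF_n^+)$ into the complex group algebra of $G_i$. Its
kernel is invariant for $L$ and $R$, and hence for $X-A_t$. This
kernel contains $\xi_{s_i}-\epsilon^{|s_i|-|t|}\xi_t$, and so it
contains
\[
(X-A_t)\big(\xi_{s_i}-\epsilon^{|s_i|-|t|}\xi_t\big)
=(X-A_t)\xi_{s_i}.
\]
The last vector is supported on words of length at most $D$, and
$\Theta_i$ is injective on such vectors. Therefore
$X\xi_{s_i}=A_t\xi_{s_i}$ for all $i$, as claimed.

The sets $\{A\in\M:A\xi_s=X\xi_s\text{ for }|s|\leq j\}$, $j\geq0$,
thus form a decreasing sequence of non-empty affine subspaces of
$\M$. They have a common point, and so $X\in\M\subseteq\fB_n$. \bx

Kraus and Larson \cite{KL} and Davidson and Power \cite{DPo} showed
that reflexive algebras need not be hyper-reflexive. We use the
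matrices of \cite{DPo}, and recall the short computation. The new
point is that Lemma~\ref{split} places approximate copies of their
matrix spaces inside $\fB_n$.

\begin{thm}\label{LRhyper}
The algebra $\fB_n$ is not hyper-reflexive.
\end{thm}

\Prf Fix $k\geq1$, and let $\Lambda=\{1,2,3\}^k$. Define
\[
B=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}^{\otimes k},
\]
and let $\X$ be the space of $\Lambda\times\Lambda$ matrices which
vanish at every position where $B$ has the entry $1$. The trace
norm of $B$ is $4^k$, and $\Tr((B-Y)B)=6^k$ for $Y\in\X$. Hence
\begin{equation}\label{far}
\dist(B,\X)\geq(3/2)^k .
\end{equation}

Let $\eta\in\bbC^\Lambda$ be a unit vector with support
$\Lambda_1$, and let $\Lambda_2$ be the set of $i$ such that
$B_{ij}=1$ for all $j\in\Lambda_1$. Then $\X\eta$ contains every
vector which vanishes on $\Lambda_2$. In each of the $k$
coordinates, $\Lambda_1$ and $\Lambda_2$ project onto disjoint
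subsets of $\{1,2,3\}$, so $|\Lambda_1||\Lambda_2|\leq2^k$. It
follows that $\|(B-Y)\eta\|\leq2^{k/2}$ for some $Y\in\X$. By
compactness of the unit sphere, there is a finite set
$\Y\subseteq\X$ such that
\begin{equation}\label{near}
\min_{Y\in\Y}\|(B-Y)\eta\|\leq(2^{k/2}+1)\|\eta\|
\qfor\eta\in\bbC^\Lambda .
\end{equation}

Given $N\geq1$, choose distinct code words $s_j$ and $g_{i,j,a}$,
for $i,j\in\Lambda$ and $1\leq a\leq N$. Let $w_i$ be the product,
in some order, of the words
\[
(s_jg_{i,j,1})(s_jg_{i,j,2})\cdots(s_jg_{i,j,N})
\]
over all $j$ with $B_{ij}=0$. The $w_i$ are distinct, since
$B_{ii}=0$. Define isometries from $\bbC^\Lambda$ into Fock space
by $Je_j=\xi_{s_j}$ and $\Gamma e_i=\xi_{w_i}$. If $B_{ij}=1$, then
$s_j$ does not occur in $w_i$, by Lemma~\ref{code}. Therefore
\begin{equation}\label{pattern}
\Gamma^*\fB_nJ\subseteq\X .
\end{equation}

Suppose now that $B_{ij}=0$, and write $s=s_j$ and $g_a=g_{i,j,a}$.
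Factor $w_i=u_asv_a$ at the occurrence of $s$ which precedes $g_a$,
and put $V_a=M_{u_a,v_a}$. For $a<b$ we have $u_b=u_as\gamma$ and
$v_a=\gamma sv_b$, where $\gamma=g_asg_{a+1}\cdots sg_{b-1}$. If
$V_b^*V_a\xi_t\neq0$, then
\[
t\gamma s=s\gamma t'
\]
for some word $t'$. When $|t|\geq|s\gamma|$, the word $t$ begins
with $sg_a$. Otherwise, the occurrence of $g_a$ which follows $t$
starts inside $s\gamma$, and Lemma~\ref{code} forces $t=s$. So
Lemma~\ref{split} applies, with $Q$ the projection onto $\bbC\xi_s$
and $E_a$ the range projection of $L_{sg_a}$. Since
$V_a\xi_s=\xi_{w_i}$ for every $a$, we obtain
\[
\Big\|\frac1N\sum_{a=1}^NV_a-\Gamma e_{ij}J^*\Big\|
\leq\frac2{\sqrt N}.
\]
These matrix units $e_{ij}$ span $\X$, and $\Y$ does not depend on
$N$. So we may fix $N$ such that $\dist(\Gamma YJ^*,\fB_n)<1$ for
all $Y\in\Y$.

Let $X=\Gamma BJ^*$. By (\ref{far}) and (\ref{pattern}),
$\dist(X,\fB_n)\geq(3/2)^k$. Let $P\in\Lat\fB_n$, and let $\xi$ be
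a unit vector in its range. Choose $Y\in\Y$ attaining the minimum
in (\ref{near}) for $\eta=J^*\xi$, and choose $A\in\fB_n$ with
$\|\Gamma YJ^*-A\|<1$. Then
\[
\|P^\perp X\xi\|\leq\|(X-A)\xi\|\leq2^{k/2}+2 .
\]
A distance constant for $\fB_n$ would thus be at least
$(3/2)^k/(2^{k/2}+2)$ for every $k$. This is impossible, because
$3/2>\sqrt2$. \bx

\end{document}
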